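\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,fullpage}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}
\DeclareMathSymbol{\CyB}{\mathord}{mcy}{"42}
\newcommand{\Sha}{\sha^2}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
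\newtheorem{Corollary}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{Remark}{Remark}
\newtheorem{Example}{Example}

\begin{document}

\title{Two primes suffice to maximize the Shafarevich group of a number field in the tame case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite set of places of a number field $K$. Hajir, Maire and Ramakrishna showed that a suitable set $S$ of tame primes makes the Shafarevich group $\Sha_{S\cup X}$ as large as its Kummer-theoretic bound $\CyB_X$. Their bound on $|S|$ grows with the unit rank of $K$. We prove that two primes always suffice, that two is best possible, and that one prime suffices unless the pro-$p$ group $G_X(p)$ is finite and small. Two primes also suffice for an arbitrary finite Galois module. They make the degree $2$ part of the Poitou--Tate sequence exact for that module, although no wild place is added.
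\end{abstract}

\maketitle

Fix a number field $K$ and a prime number $p$. To a finite set $Y$ of places of $K$ one attaches the Galois group $G_Y$ of the largest extension $K_Y/K$ in which only places of $Y$ ramify, its maximal pro-$p$ quotient $G_Y(p)=\Gal(K_Y(p)/K)$, and the Shafarevich group
$$\Sha_Y=\ker\Big(H^2(G_Y,\F_p)\to\bigoplus_{v\in Y}H^2(G_v,\F_p)\Big).$$
Replacing $G_Y$ by $G_Y(p)$ defines $\Sha_{Y,p}$. Both groups are bounded by the dual $\CyB_Y$ of the finite Kummer group
$$V_Y=\{x\in K^\times:\ p\mid v(x)\text{ for all finite }v,\ \ x\in K_v^{\times p}\text{ for all }v\in Y\}/K^{\times p}.$$
Indeed, by work of Shafarevich and Koch (see \cite[Chapter X, \S7]{NSW}) there are injections
\begin{equation}\label{eq:koch}
\Sha_{Y,p}\hookrightarrow\Sha_Y\hookrightarrow\CyB_Y .
\end{equation}
They are bijective when $Y$ contains all places above $p$ and $\infty$, but not in general. We measure the failure by
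$$\lambda_Y=\dim\CyB_Y-\dim\Sha_{Y,p}.$$

One way to control $\Sha_Y$ in the tame case is to enlarge $Y$ until $\CyB_Y$ vanishes. This is the setting of the results of Labute \cite{Labute} and Schmidt \cite{Schmidt} on groups of cohomological dimension $2$, and of their recent refinement by Feuerpfeil, Hamza and Lim \cite{FHL}. Hajir, Maire and Ramakrishna \cite{HMR} went in the opposite direction. Given $X$ coprime to $p$, they found finite sets $S$ of tame primes such that
\begin{equation}\label{eq:max}
\Sha_{S\cup X,p}\simeq\Sha_{S\cup X}\simeq\CyB_{S\cup X}\simeq\CyB_X .
\end{equation}
They state the bound $|S|\le\dim\CyB_\emptyset$, and their construction uses at most $\dim\OO_K^\times/\OO_K^{\times p}$ primes. (For $p=2$ the journal version has a slightly weaker conclusion; see \cite[\S1]{IR}.) Our main result replaces these bounds by an absolute constant.

\begin{Theorem}\label{thA}
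Let $K$ be a number field and $p$ any prime number. There are infinitely many pairs $S=\{\p,\q\}$ of tame primes of $K$ such that \eqref{eq:max} holds for every finite set $X$ of places of $K$.
\end{Theorem}

The constant cannot be lowered, but the second prime is needed only when $G_X(p)$ is small.

\begin{Theorem}\label{thB}
Let $X$ be a finite set of places of $K$.
\begin{enumerate}[$(i)$]
\item If $|G_X(p)|\ge p^{\lambda_X-1}$, in particular if $G_X(p)$ is infinite, then \eqref{eq:max} holds with $S=\{\q\}$ for a set of tame primes $\q$ of positive density.
\item If $G_X(p)=1$ and $\lambda_X\ge2$, then every set $S$ coprime to $p$ satisfying \eqref{eq:max} has at least two elements.
\end{enumerate}
\end{Theorem}

So the least possible size of $S$ is $\min(\lambda_X,2)$ when $G_X(p)$ is trivial, and $\min(\lambda_X,1)$ when $G_X(p)$ is infinite. We show in \S\ref{sec:examples} that, for every $p$, the value $2$ occurs in the first case and the value $1$ in the second.

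\medskip

Now let $A$ be any finite $G_Y$-module, and put $A'=\Hom(A,\overline K^\times)$. Following Liu \cite{Liu}, let $\CyB_Y(A)$ be the dual of
$$V_Y(A)=\{c\in H^1(K,A'):\ c_v=0\text{ for }v\in Y,\ \ c_v\perp H^1_{nr}(G_v,A)\text{ for }v\notin Y\}.$$
For $A=\F_p$ this is $\CyB_Y$. Iorga and Ramakrishna \cite{IR} extended \eqref{eq:max} to modules killed by an odd prime $p$ on which the Galois group acts through a quotient of order prime to $p$, with a slightly weaker result for $p=2$. They point out that the obstacle to a tame duality theorem is to determine the image of the localization map. We remove the hypotheses on $A$ and determine this image, still with two primes.

\begin{Theorem}\label{thC}
Let $X$ be a finite set of places of $K$ and let $A$ be a finite $G_X$-module. There are infinitely many pairs $S$ of primes not dividing $|A|$ such that $\CyB_{S\cup X}(A)=\CyB_X(A)$ and such that, for $\GG=G_{S\cup X}$, there is an exact sequence
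$$0\to\CyB_X(A)\to H^2(\GG,A)\to\bigoplus_{v\in S\cup X}H^2(G_v,A)\to H^0(K,A')^\vee\to0,$$
in which the middle map is localization and the next one comes from local duality. The same pairs work for $\GG=\Gal(\Omega/K)$, whenever $\Omega\supset K(A)$ is $p$-closed in $K_{S\cup X}$ for all $p$ dividing $|A|$.

If $p^\infty$ divides the order of $G_X$ for all $p$ dividing $|A|$, then for $\GG=G_{S\cup X}$ one prime suffices.
\end{Theorem}

This gives a tame Euler characteristic formula, and an exact count of relations.

\begin{Corollary}\label{cor1}
Suppose that $X$ is coprime to $|A|$, and let $S$ and $\GG$ be as in Theorem \ref{thC}. Then
$$\frac{|H^0(\GG,A)|\,|H^2(\GG,A)|}{|H^1(\GG,A)|}=\prod_{v\mid\infty}|H^0(G_v,A)|.$$
In particular, if $X$ is coprime to $p$, there are infinitely many pairs $S$ satisfying \eqref{eq:max} for which the generator rank $d$ and the relation rank $r$ of $G_{S\cup X}(p)$ attain the Shafarevich bound: $r-d=r_1+r_2-1$.
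\end{Corollary}

We also obtain the sharp form of \cite[Corollary 1]{HMR}. Put $m=\dim\CyB_\emptyset$.

\begin{Corollary}\label{cor2}
There are infinitely many chains $S_0\subset\dots\subset S_m$ of sets of tame primes with $|S_i|=i+2$ and $\Sha_{S_i,p}\simeq\Sha_{S_i}\simeq\F_p^{m-i}$. If $p\nmid|\Cl_K|$ and $m\ge2$, none of these cardinalities can be lowered.
\end{Corollary}

\begin{Remark}
As in \cite{HMR}, the primes are chosen by the Chebotarev theorem in Kummer extensions generated by units. A prime imposes a single congruence on the units of $K$, which explains the earlier bound. The new point is to work over a Galois extension $M/K$. A prime that splits in $M$ imposes on the units of $M$ one congruence together with all its conjugates. If the congruence is taken modulo a high power of $p$, orthogonal idempotents of $\Q[\Gal(M/K)]$ separate it into many independent conditions. The prime $\p$ only serves to produce $M$, and $\q$ then takes care of all the units at once.
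\end{Remark}

\begin{Remark}
When $1<|G_X(p)|<p^{\lambda_X-1}$, the least size of $S$ is $1$ or $2$, and we do not decide which in general (see Remark \ref{rem:more}). Also, the lower bound in Theorem \ref{thB} comes from the pro-$p$ group. We do not know whether one prime always suffices if one only asks for $\Sha_{S\cup X}\simeq\CyB_X$.
\end{Remark}

\noindent{\bf Notations}

$-$ Sets of places contain finite and real places only. A real place ramifies if it becomes complex. A prime $\q$ is \emph{tame} if $|\OO_K/\q|\equiv1\pmod p$. The signature of $K$ is $(r_1,r_2)$.

$-$ $G_v$ is the absolute Galois group of $K_v$, and $H^1_{nr}(G_v,A)$ is the kernel of restriction to inertia; it is zero for archimedean $v$. We write $\hat H^0(G_v,A')$ for the invariants if $v$ is finite, and for the invariants modulo norms if $v$ is real. By local duality, $\hat H^0(G_v,A')$ is dual to $H^2(G_v,A)$.

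$-$ $K(A)$ is the field cut out by $A$, and $^\vee$ is the Pontryagin dual. Connecting homomorphisms are written $\partial$.

$-$ A Galois subextension $\Omega/K$ of $K_Y/K$ is \emph{$p$-closed in $K_Y$} if $\Omega$ has no cyclic extension of degree $p$ inside $K_Y$. The smallest such field is $K_Y(p)$.

$-$ For a finite extension $F/K$ we put $\E(F)=\Z_p\otimes\OO_F^\times$, \emph{written additively}, and
$$\E_Y(F)=\ker\Big(\E(F)\to\prod_{w\mid v\in Y}\varprojlim_n F_w^\times/F_w^{\times p^n}\Big).$$
The torsion subgroup of $\E(F)$ is cyclic. If $Y$ contains a finite place, $\E_Y(F)$ is torsion-free. A \emph{character} of $\E(F)$ is a $\Z_p$-linear map to $\Q_p/\Z_p$; it has finite order.

\section{Preliminaries}

\subsection{Selmer groups}

Let $A$ be a finite Galois module over $K$ with local conditions, that is, subgroups $\LL_v(A)\subset H^1(G_v,A)$ equal to $H^1_{nr}(G_v,A)$ for almost all $v$. The classes of $H^1(K,A)$ satisfying these conditions form a finite group $\Sel(A)$. The orthogonal conditions define $\Sel(A')$. We use three known facts.

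\begin{theo}\label{th:duality}
\begin{enumerate}[$(i)$]
\item {\rm(Greenberg--Wiles, \cite[8.7.9]{NSW})}
$$\frac{|\Sel(A)|}{|\Sel(A')|}=\frac{|H^0(K,A)|}{|H^0(K,A')|}\prod_v\frac{|\LL_v(A)|}{|H^0(G_v,A)|}.$$
\item {\rm(Poitou--Tate, \cite[8.6.10]{NSW})} Let $y_v\in H^1(G_v,A)$ be zero for almost all $v$, and suppose that $\sum_v\langle y_v,c_v\rangle=0$ for all $c\in\Sel(A')$. Then some $y\in H^1(K,A)$ localizes into $y_v+\LL_v(A)$ for every $v$.
\item {\rm(Morgan--Smith, \cite[Theorem 1.3]{MS})} Let $0\to A\xrightarrow{\iota}J\xrightarrow{\pi}Q\to0$ be an exact sequence of finite modules with local conditions, such that $\iota^{-1}\LL_v(J)=\LL_v(A)$ and $\pi\LL_v(J)=\LL_v(Q)$ for all $v$. Let $\iota':J'\to A'$ be dual to $\iota$. There is a perfect pairing, natural in the exact sequence,
$$\Sel(Q)/\pi\Sel(J)\ \times\ \Sel(A')/\iota'\Sel(J')\longrightarrow\Q/\Z .$$
\end{enumerate}
\end{theo}

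\begin{rema}
That the two groups in $(iii)$ have the same order already follows from $(i)$. Put $g(A)=|\Sel(A)|/|H^0(K,A)|$. By the long exact sequences, the two orders are $g(A)g(Q)/g(J)$ and $g(A')g(Q')/g(J')$. Their ratio is $1$ by $(i)$, because the local long exact sequences show that $|\LL_v|/|H^0(G_v,\cdot)|$ is multiplicative. This equality of orders suffices for all our results on modules killed by $p$, in particular for Theorems \ref{thA} and \ref{thB}. The pairing itself serves only to make the isomorphisms canonical and to identify the group structure for other modules.
\end{rema}

\subsection{The Poitou--Tate sequence in degree 2}\label{sec:PT}

In \S\ref{sec:PT} and \S\ref{sec:units} we fix a finite set of places $Y$ and a field $\Omega$ which is $p$-closed in $K_Y$, and we put $\GG=\Gal(\Omega/K)$. All $\GG$-modules are finite of $p$-power order. Let $\Sha(\GG,A)$ be the kernel of $H^2(\GG,A)\to\bigoplus_{v\in Y}H^2(G_v,A)$.

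Consider an exact sequence of $\GG$-modules
\begin{equation}\label{eq:AJQ}
0\to A\xrightarrow{\iota}J\xrightarrow{\pi}Q\to0 .
\end{equation}
On $A$ and $J$ we impose no condition at $v\in Y$, and the unramified condition elsewhere. Since $\Omega$ is $p$-closed, $H^1(\GG,\cdot)=H^1(G_Y,\cdot)$ is the group of classes unramified outside $Y$. Hence
$$\Sel(J)=H^1(\GG,J),\qquad \Sel(J')=V_Y(J),\qquad \Sel(A')=V_Y(A).$$
Inertia groups outside $Y$ act trivially, so $\iota^{-1}\LL_v(J)=\LL_v(A)$ for all $v$. On $Q$ we impose $\LL_v(Q):=\pi\LL_v(J)$. For $v\notin Y$ this is $H^1_{nr}(G_v,Q)$, because the unramified quotient of $G_v$ has cohomological dimension at most $1$. For $v\in Y$ it is the kernel of $\partial:H^1(G_v,Q)\to H^2(G_v,A)$.

\begin{lemm}\label{lem:sha}
The kernel of $\Sha(\GG,A)\to H^2(\GG,J)$ is dual to $V_Y(A)/\iota'V_Y(J)$. Consequently there is a canonical injection $\Sha(\GG,A)\hookrightarrow\CyB_Y(A)$, and it is bijective if $\iota'V_Y(J)=0$ for some sequence \eqref{eq:AJQ}.
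\end{lemm}

\begin{proof}
By the above, $\Sel(Q)$ consists of the $y\in H^1(\GG,Q)$ with $\partial y\in\Sha(\GG,A)$. So $\partial$ identifies $\Sel(Q)/\pi\Sel(J)$ with the kernel in question, and Theorem \ref{th:duality}$(iii)$ applies.

Now take $J=\Map(\Gal(M/K),A)$, with $M\subset\Omega$ finite Galois over $K$ and containing $K(A)$. By Shapiro's lemma the kernels increase with $M$ and exhaust $\Sha(\GG,A)$. Their orders are at most $|V_Y(A)|$, so one of them is the whole group. This gives the injection. It does not depend on $J$, by naturality of the pairing, since any two embeddings of $A$ map to their pushout. The last assertion follows.
\end{proof}

To find the image of the localization map, we keep track of local trivializations.

\begin{defi}
Consider the tuples $(c,(b_v)_{v\in Y})$, where $c$ is a cocycle representing a class of $V_Y(A)$ and $b_v\in A'$ satisfies $c|_{G_v}=db_v$. Let $W_Y(A)$ be the group of these tuples modulo those of the form $(db,(b+n_v)_v)$, where $b\in A'$, $n_v=0$ for finite $v$, and $n_v\in A'$ is a $G_v$-norm for real $v$.
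\end{defi}

Thus $W_Y$ is a contravariant additive functor, and there is a natural exact sequence
\begin{equation}\label{eq:W}
H^0(K,A')\to\bigoplus_{v\in Y}\hat H^0(G_v,A')\to W_Y(A)\to V_Y(A)\to0 .
\end{equation}

\begin{lemm}\label{lem:PT}
Suppose that $Y$ contains a finite place, and that $W_Y(J)\to W_Y(A)$ is zero for some sequence \eqref{eq:AJQ}. Then $\Sha(\GG,A)\simeq\CyB_Y(A)$, and the resulting sequence
\begin{equation}\label{eq:PT}
0\to\CyB_Y(A)\to H^2(\GG,A)\to\bigoplus_{v\in Y}H^2(G_v,A)\to H^0(K,A')^\vee\to0
\end{equation}
is exact.
\end{lemm}

\begin{proof}
By \eqref{eq:W} we have $\iota'V_Y(J)=0$, so Lemma \ref{lem:sha} gives the isomorphism. The last map is onto because $H^0(K,A')$ injects into $H^0(G_v,A')$ for a finite $v\in Y$. A class of $H^2(\GG,A)$ is locally trivial outside $Y$. By the reciprocity law for the Brauer group, its localization at $Y$ is therefore orthogonal to $H^0(K,A')$.

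Conversely, let $(z_v)_{v\in Y}$ be orthogonal to $H^0(K,A')$. By the hypothesis and \eqref{eq:W}, the image of $\bigoplus_{v\in Y}\hat H^0(G_v,J')$ in $\bigoplus_{v\in Y}\hat H^0(G_v,A')$ lies in the image of $H^0(K,A')$. Local duality then shows that each $z_v$ dies in $H^2(G_v,J)$. Write $z_v=\partial y_v$ with $y_v\in H^1(G_v,Q)$, and put $y_v=0$ for $v\notin Y$.

Let $c$ be a cocycle representing a class of $\Sel(Q')$. Through $Q'\subset J'$ it represents a class of $V_Y(J)$, so it extends to a tuple $(c,(b_v))$ in $W_Y(J)$. The image $(0,(\iota'b_v))$ of this tuple in $W_Y(A)$ is zero. Hence there is $b\in H^0(K,A')$ with $\iota'b_v=b$ in $\hat H^0(G_v,A')$ for all $v\in Y$. This gives $c_v=\partial b$ in $H^1(G_v,Q')$ for $v\in Y$, and so
$$\sum_v\langle y_v,c_v\rangle=\sum_{v\in Y}\langle y_v,\partial b\rangle=\pm\sum_{v\in Y}\langle z_v,b\rangle=0 .$$
By Theorem \ref{th:duality}$(ii)$, some $y\in H^1(K,Q)$ localizes into $y_v+\LL_v(Q)$ for all $v$. It is unramified outside $Y$, so $y\in H^1(\GG,Q)$. The class $\partial y\in H^2(\GG,A)$ localizes to $(z_v)$.
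\end{proof}

\subsection{Norms of units}\label{sec:units}

For $M\subset K_Y$ finite and Galois over $K$, let
$$\nu_M:\E(M)\to\E(K)/p\E(K)\subset K^\times/K^{\times p}$$
be the map induced by the norm. For $Y=\emptyset$, part $(i)$ of the next proposition is known: it is deduced in \cite[\S1.2]{HMR2} from a duality theorem of Wingberg.

\begin{prop}\label{prop:norm}
\begin{enumerate}[$(i)$]
\item For every finite Galois extension $M/K$ inside $K_Y(p)$ one has $\lambda_Y\le\dim\nu_M(\E_Y(M))$, with equality for all large enough $M$. In particular, $\lambda_Y$ does not increase when $Y$ grows.
\item Suppose that $Y$ contains a finite place. Let $L\subset M$ be finite Galois extensions of $K$ inside $\Omega$ such that
$$N_{M/L}\,\E_Y(M)\subset p^a\,\E_Y(L).$$
Then the conclusion of Lemma \ref{lem:PT} holds for every finite $\Gal(L/K)$-module $A$ killed by $p^a$.
\end{enumerate}
\end{prop}

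\begin{proof}
For $F\subset\Omega$ finite Galois over $K$, put $J_{F,n}=\Map(\Gal(F/K),p^{-n}\Z/\Z)$. By local class field theory, the annihilator in $F_w^\times/F_w^{\times p^n}$ of the unramified characters is the image of the units. So Shapiro's lemma and Kummer theory give
$$V_Y(J_{F,n})=\{x\in F^\times:\ p^n\mid w(x)\text{ for all finite }w,\ \ x\in F_w^{\times p^n}\text{ for }w\text{ above }Y\}/F^{\times p^n}.$$
The inclusion $J_{F,n}\subset J_{F,n+1}$ induces the natural projection, and $J_{L,n}\subset J_{M,n}$ induces the norm $N_{M/L}$.

Without the conditions above $Y$, this group would be an extension of $\Cl_F[p^n]$ by $\OO_F^\times/\OO_F^{\times p^n}$. The transition maps on $\Cl_F[p^n]$ are multiplication by $p$, and $\Cl_F$ is finite. Hence $\varprojlim_nV_Y(J_{F,n})=\E_Y(F)$. Next, $\hat H^0(G_v,J'_{F,n})=\prod_{w\mid v}\hat H^0(G_w,\mu_{p^n})$, where a complex $w$ contributes $0$. These groups have inverse limit zero, because a non-complex $F_w$ contains only finitely many roots of unity. Inverse limits of finite groups are exact, so \eqref{eq:W} gives
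\begin{equation}\label{eq:lim}
\varprojlim_nW_Y(J_{F,n})=\varprojlim_nV_Y(J_{F,n})=\E_Y(F).
\end{equation}
Recall also that in an inverse sequence of finite groups, the image of the limit in a given term equals the image of the $n$th term for $n$ large.

$(i)$ Take $\Omega=K_Y(p)$ and apply Lemma \ref{lem:sha} to $\F_p=J_{K,1}\subset J_{M,n}$. For $n$ large, the image of $V_Y(J_{M,n})$ in $V_Y$ is $\nu_M(\E_Y(M))$. So the kernel of $\Sha_{Y,p}\to H^2(\GG,J_{M,n})$ has dimension $\dim V_Y-\dim\nu_M(\E_Y(M))$. This gives the inequality. For $M$ large, all of $\Sha_{Y,p}$ dies already in $H^2(\GG,J_{M,1})$, which gives equality. Finally, $\E_Y(M)$ shrinks when $Y$ grows.

$(ii)$ Embed $A$ in $J_{L,a}^k$ for some $k$. By \eqref{eq:lim}, the map $\varprojlim_nW_Y(J_{M,n}^k)\to W_Y(A)$ factors as
$$\E_Y(M)^k\xrightarrow{N_{M/L}}\E_Y(L)^k\longrightarrow W_Y(A).$$
It is zero, because $p^a$ kills $W_Y(A)$. Hence $W_Y(J_{M,n}^k)\to W_Y(A)$ is zero for $n$ large, and Lemma \ref{lem:PT} applies.
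\end{proof}

\subsection{Governing fields}

The next lemma says that the reduction of the units at one prime can be prescribed. It is a variant of well-known results in Kummer theory; compare \cite{Perucca}.

\begin{lemm}\label{lem:kummer}
Let $M/K$ be a finite Galois extension, $E/K$ a finite extension and $P$ a finite set of prime numbers. For each $p\in P$, let $\chi$ be a character of $\E(M)=\Z_p\otimes\OO_M^\times$ which is injective on the torsion subgroup. Then there is a set of positive density of primes $\q$ of $K$, not above $P$ and split completely in $E$, such that for each $p\in P$
$$\E_{\{\q\}}(M)=\{\varepsilon\in\E(M):\ \chi(g\varepsilon)=0\text{ for all }g\in\Gal(M/K)\}.$$
\end{lemm}

\begin{proof}
Enlarge $E$ so that it is Galois over $K$ and contains $M$ and $\mu_p$ for all $p\in P$. Let $G_E$ be its absolute Galois group, and let $u_1,\dots,u_s$ be fundamental units of $M$. For $p\in P$ choose compatible systems of roots $\zeta_{p^n}$ and $u_i^{1/p^n}$. The formulas
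$$g(\zeta_{p^n})=\zeta_{p^n}^{\kappa(g)},\qquad g(u_i^{1/p^n})=\zeta_{p^n}^{c_i(g)}u_i^{1/p^n}$$
define a homomorphism $\rho_p=((c_i)_i,\kappa)$ from $G_E$ to the pro-$p$ group $\Z_p^s\rtimes(1+p\Z_p)$.

We claim that its image is open. The image of $\kappa$ is open, so otherwise a nontrivial combination $c=\sum a_ic_i$, with $a_i\in\Z_p$, would vanish on $\ker\kappa$. The cocycle $c$ would then satisfy $c(gh)=c(hg)$, that is, $(\kappa(h)-1)c(g)=(\kappa(g)-1)c(h)$. So its class in $H^1(E,\Z_p(1))=\varprojlim E^\times/E^{\times p^n}$ would be torsion. This is impossible, since $\E(M)$ embeds in that group and $\sum a_iu_i$ is not torsion. As the $\rho_p$ have pro-$p$ images for distinct $p$, the image of $(\rho_p)_{p\in P}$ is the product of their images.

Let $\zeta_{p^j}$ generate the torsion of $\E(M)$, and write $\chi(\zeta_{p^j})=b/p^j$ with $b\in\Z$ prime to $p$. Lift $\chi(u_i)$ to $x_i\in\Q_p$. For $n$ large there is $g\in G_E$ with
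$$\rho_p(g)=\big((p^nx_i)_i,\ 1+bp^n\big)\qquad\text{for all }p\in P.$$
Apply the Chebotarev theorem to $g$ in the Galois extension of $K$ generated by $E$ and all the $\zeta_{p^{2n}}$ and $u_i^{1/p^n}$. We get a positive density of unramified primes $\q$ having a prime $\QQ$ above them with Frobenius $g$. Such a $\q$ splits completely in $E$, and its norm $q$ satisfies $q\equiv1+bp^n\pmod{p^{2n}}$. Moreover
$$u^{(q-1)/p^n}\equiv\zeta_{p^n}^{\,p^n\chi(u)}\pmod\QQ\qquad\text{for all }u\in\OO_M^\times .$$
For $u=u_i$ this is the definition of the Frobenius, and for roots of unity it follows from the congruence on $q$. Since $p^n$ divides $q-1$ exactly, the kernel of $\E(M)\to\Z_p\otimes(\OO_M/\QQ\cap\OO_M)^\times$ is $\ker\chi$. It remains to intersect over the conjugates of $\QQ\cap\OO_M$.
\end{proof}

\subsection{Idempotents}\label{sec:idem}

Let $\Gamma$ be a finite group. For a subgroup $H$ put $N_H=\sum_{h\in H}h$ and $e_H=N_H/|H|$. If $H'\subset H$, then $e_He_{H'}=e_{H'}e_H=e_H$.

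Suppose that $p^{kr}$ divides $|\Gamma|$. A Sylow subgroup then contains a chain
$$1=H_0\subset H_1\subset\dots\subset H_r,\qquad [H_i:H_{i-1}]=p^k .$$
The elements $e_i=e_{H_{i-1}}-e_{H_i}$, $1\le i\le r$, are pairwise orthogonal idempotents of $\Q[\Gamma]$, and they kill $\Gamma$-invariant vectors. Choose representatives $g$ of the cosets $H_ig$ and put
$$\theta_i=(N_{H_i}-p^kN_{H_{i-1}})\sum_gg=-|H_i|\,e_i\sum_gg\ \in\Z[\Gamma].$$
Then
\begin{equation}\label{eq:theta}
e_j\theta_i=\delta_{ij}\theta_i,\qquad\theta_i\equiv N_\Gamma\pmod{p^k\Z[\Gamma]} .
\end{equation}
So the $\theta_i$ lie in independent summands of $\Q[\Gamma]$, although each of them is congruent to the norm.

\section{Proof of the results}

\subsection{A key Proposition}

\begin{prop}\label{prop:key}
Let $L\subset M$ be finite Galois extensions of $K$, and let $E/K$ be a finite extension. Let $X$ be a finite set of places of $K$, let $P$ be a finite set of prime numbers, and let $a\ge1$, $t\ge0$. Suppose that for each $p\in P$:
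\begin{enumerate}[$(i)$]
\item $p^t$ kills the torsion subgroup of $\E_X(M)$;
\item $p^{(a+2t+1)[L:\Q]}$ divides $[M:L]$.
\end{enumerate}
Then there is a set of positive density of primes $\q$ of $K$, split completely in $E$, such that
$$N_{M/L}\,\E_{X\cup\{\q\}}(M)\subset p^a\,\E_{X\cup\{\q\}}(L)\qquad\text{for each }p\in P.$$
\end{prop}

\begin{proof}
We construct a character $\chi$ for each $p\in P$, and then apply Lemma \ref{lem:kummer} to all of them together. Fix $p$. Put $\Gamma=\Gal(M/L)$ and $k=a+2t+1$. Let $\eta_1,\dots,\eta_r$ be a basis of $\E_X(L)$ modulo torsion. As $r\le[L:\Q]$, hypothesis $(ii)$ provides elements $e_i$ and $\theta_i$, $1\le i\le r$, as in \S\ref{sec:idem}.

\smallskip
a) \emph{Coordinates.} We first show that $p^{t+1}$ kills the torsion of $\E_X(M)/\E_X(L)$. Suppose that a nonzero multiple of $\varepsilon\in\E_X(M)$ lies in $\E_X(L)$. Then $\gamma\varepsilon-\varepsilon$ is torsion for all $\gamma\in\Gamma$, so $p^t\varepsilon\in\E(M)^\Gamma=\E(L)$ by $(i)$. This element is trivial at the finite places of $L$ above $X$, since the pro-$p$ part of the local units of $L$ injects into that of $M$. Multiplying by $p$ makes it trivial at the real places too. So $p^{t+1}\varepsilon\in\E_X(L)$.

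Modulo torsion, the saturation of $\E_X(L)$ in $\E_X(M)$ is a direct summand. Hence there are linear forms $f_1,\dots,f_r$ on $\Q_p\otimes\E(M)$ with
\begin{equation}\label{eq:fi}
f_i(\eta_j)=\delta_{ij},\qquad f_i(\E_X(M))\subset p^{-t-1}\Z_p .
\end{equation}

\smallskip
b) \emph{The character.} The module $p^t\E_X(M)$ is torsion-free. So there is a character $\tau$ of $\E(M)$ which vanishes on $p^t\E_X(M)$ and is injective on the torsion subgroup of $\E(M)$. Define
$$\chi(\varepsilon)=\tau(\varepsilon)+p^{-a-2t}\sum_{j=1}^rf_j(e_j\varepsilon)\ \in\Q_p/\Z_p .$$
The sum vanishes on torsion elements and on $\E(L)$. So $\chi$ is injective on torsion, and it vanishes on $p^t\E_X(L)$.

Let $\q$ be given by Lemma \ref{lem:kummer}, and put $Y=X\cup\{\q\}$. Since $p^t\E_X(L)$ is stable under $\Gal(M/K)$, we get
\begin{equation}\label{eq:keep}
p^t\E_X(L)\subset\E_Y(L).
\end{equation}

\smallskip
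c) \emph{The norms.} Let $\varepsilon\in\E_Y(M)$. Then $\chi$ vanishes on $\Z[\Gamma]\varepsilon$. By \eqref{eq:theta} and the choice of $\tau$,
$$0=\chi(p^t\theta_i\varepsilon)=p^{-a-t}f_i(\theta_i\varepsilon)\quad\text{in }\Q_p/\Z_p .$$
So $f_i(\theta_i\varepsilon)\in p^{a+t}\Z_p$. By \eqref{eq:theta} and \eqref{eq:fi} we also have
$$f_i\big((N_\Gamma-\theta_i)\varepsilon\big)\in p^{k-t-1}\Z_p=p^{a+t}\Z_p .$$
Thus all the coordinates $f_i(N_\Gamma\varepsilon)$ of $N_\Gamma\varepsilon\in\E_Y(L)\subset\E_X(L)$ are divisible by $p^{a+t}$. In other words,
$$N_\Gamma\varepsilon=p^a(p^t\eta)+\zeta,\qquad\eta\in\E_X(L),\quad\zeta\text{ torsion}.$$
By \eqref{eq:keep}, $p^t\eta\in\E_Y(L)$, and hence $\zeta\in\E_Y(L)$. This group is torsion-free, so $\zeta=0$.
\end{proof}

One more prime produces a field $M$ satisfying the hypotheses.

\begin{prop}\label{prop:two}
Let $L$, $E$, $X$, $P$ and $a$ be as above. There are infinitely many pairs $S=\{\p,\q\}$ of primes, not above $P$ and split completely in $E$, with the following property. There is a finite Galois extension $M/K$, containing $L$ and contained in the compositum of $L$ and the fields $K_{\{\p\}}(p)$, $p\in P$, such that
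$$N_{M/L}\,\E_{S\cup X}(M)\subset p^a\,\E_{S\cup X}(L)\qquad\text{for each }p\in P.$$
\end{prop}

\begin{proof}
Take $n=(a+1)[L:\Q]+[L:K]$. Let $\p$ be a prime not above $P$ which splits completely in $E$ and in $K(\mu_{p^n},\sqrt[p^n]{\OO_K^\times})$ for each $p\in P$. Then $p^n$ divides the order of $(\OO_K/\p)^\times$ modulo the image of $\OO_K^\times$. By class field theory, $p^n$ divides the degree of the maximal $p$-subextension $R_p/K$ of the ray class field modulo $\p$.

Let $M$ be the compositum of $L$ and the $R_p$. Then $p^{(a+1)[L:\Q]}$ divides $[M:L]$, and $\E_{X\cup\{\p\}}(M)$ is torsion-free. Proposition \ref{prop:key}, applied to $X\cup\{\p\}$ with $t=0$, provides $\q$.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}

Apply Proposition \ref{prop:two} to the empty set of places, with $L=K$, $P=\{p\}$, $a=1$ and $E=K(\mu_p,\sqrt[p]{V_\emptyset})$. We obtain a pair $S$ of tame primes and a field $M\subset K_S(p)$ with $\nu_M(\E_S(M))=0$. By Proposition \ref{prop:norm}$(i)$, $\lambda_{S\cup X}=0$ for every $X$. So both injections \eqref{eq:koch} are bijective for $Y=S\cup X$. The primes of $S$ split completely in $E$, so $V_{S\cup X}=V_X$. This proves \eqref{eq:max}. \qed

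\subsection{Proof of Theorem \ref{thB}}

$(i)$ Put $\lambda=\lambda_X$ and $E=K(\mu_p,\sqrt[p]{V_X})$. As above, it suffices to find a positive density of primes $\q$, split completely in $E$, with $\lambda_{X\cup\{\q\}}=0$. If $\lambda=0$, any such prime will do, so suppose $\lambda\ge1$.

By the hypothesis and Proposition \ref{prop:norm}$(i)$, there is a finite Galois extension $M/K$ inside $K_X(p)$ such that $\Gamma=\Gal(M/K)$ has order at least $p^{\lambda-1}$ and $\mathcal N=\nu_M(\E_X(M))$ has dimension $\lambda$. Take $H_i$ and $e_i$, $1\le i\le\lambda-1$, as in \S\ref{sec:idem} with $k=1$. Let $\D_i$ be the kernel of $e_i:\E_X(M)\to\Q_p\otimes\E(M)$.

\smallskip
a) \emph{One has $\dim\nu_M(\D_i)\le1$.} Choose $h\in H_i\setminus H_{i-1}$. For $\varepsilon\in\D_i$ put $\eta=N_{H_{i-1}}\varepsilon$. Then $p\eta=N_{H_i}\varepsilon$ modulo torsion, so $(h-1)\eta$ is torsion. Hence the homomorphism $\varepsilon\mapsto(h-1)\eta$ on $\D_i$ has cyclic image. On its kernel $\eta$ is $H_i$-invariant, so
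$$N_\Gamma\varepsilon=p\sum_{g\in\Gamma/H_i}g\eta\ \in p\E(K),$$
and $\nu_M(\varepsilon)=0$. Thus $\nu_M(\D_i)$ is cyclic.

\smallskip
b) \emph{The character.} By a), we can choose one after the other independent linear forms $\psi_1,\dots,\psi_{\lambda-1}:\mathcal N\to\F_p$ such that $\psi_i$ vanishes on $\nu_M(\D_i)$. Complete them to a basis with a form $\psi_0$. For $i\ge1$, the map $\psi_i\circ\nu_M$ factors through the free $\Z_p$-module $e_i\E_X(M)$. So there is a linear form $f_i$ on $\Q_p\otimes\E(M)$, with $f_i=f_i\circ e_i$, which is integral on $\E_X(M)$ and reduces there to $\psi_i\circ\nu_M$ modulo $p$.

Extend $\psi_0$ to $\E(K)/p\E(K)$, and regard it as a character of $\E(K)$ of order $p$. There is a character $\tau$ of $\E(K)$, injective on torsion, of which $\psi_0$ is a multiple. Indeed, $\E(K)$ is the direct sum of a free module and a cyclic group $\mu$ of order $p^j$. If $\psi_0|_\mu\ne0$, we solve $p^{j-1}\tau=\psi_0$. Otherwise we solve $p^j\tau=\psi_0$, with $\tau|_\mu$ any injection.

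Extend $\tau$ to $\E(M)$. It remains injective on torsion: as $M/K$ is a $p$-extension, the elements of order $p$ of $\E(M)$ lie in $\E(K)$. Let $p^c$ be the order of $\tau$, and put
$$\chi=\tau+\frac1{p^{c+1}|\Gamma|}\sum_{i=1}^{\lambda-1}f_i .$$

\smallskip
c) \emph{The norms.} Let $\q$ be given by Lemma \ref{lem:kummer}, and let $\varepsilon\in\E_{X\cup\{\q\}}(M)$. For $i\ge1$ the element $p^c|\Gamma|e_i$ lies in $p^c\Z[\Gamma]$, so
$$0=\chi(p^c|\Gamma|e_i\varepsilon)=f_i(\varepsilon)/p\quad\text{in }\Q_p/\Z_p .$$
Hence $\psi_i(\nu_M\varepsilon)=0$. Also $0=\chi(N_\Gamma\varepsilon)=\tau(N_\Gamma\varepsilon)$, so $\psi_0(\nu_M\varepsilon)=0$. Therefore $\nu_M(\varepsilon)=0$, and $\lambda_{X\cup\{\q\}}=0$ by Proposition \ref{prop:norm}$(i)$.

\smallskip
$(ii)$ Let $S$ be coprime to $p$ with $|S|\le1$. Since $G_X(p)=1$, the group $G_{S\cup X}(p)$ is trivial or normally generated by one inertia group, which is procyclic. By the Burnside basis theorem, $G_{S\cup X}(p)$ is procyclic. Hence
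$$\dim\Sha_{S\cup X,p}\le\dim H^2(G_{S\cup X}(p),\F_p)\le1<\lambda_X=\dim\CyB_X,$$
and \eqref{eq:max} fails. \qed

\begin{rema}\label{rem:more}
Suppose that $\Gamma=G_X(p)$ is finite, and that $\mu_p\not\subset K$ or $X$ contains a finite place. Then one prime suffices as soon as $\Q_p[\Gamma]$ has at least $\lambda_X$ simple factors. Indeed, take $M=K_X(p)$, so that $\E_X(M)$ is torsion-free, and take for the $e_i$ distinct primitive central idempotents other than $e_\Gamma$. The image of $\Z_p[\Gamma]\cap e_i\Q_p[\Gamma]$ in $\F_p[\Gamma]$ is a nonzero ideal, so it contains $N_\Gamma$. Thus $N_\Gamma-p\theta$ kills $\D_i$ for some $\theta\in\Z_p[\Gamma]$. For $\varepsilon\in\D_i$ the element $\theta\varepsilon$ is then $\Gamma$-invariant, so $\nu_M(\D_i)=0$. Steps b) and c) go through with $\Z_p[\Gamma]$ in place of $\Z[\Gamma]$.
\end{rema}

\subsection{Proof of Theorem \ref{thC}}

Put $L=K(A)\subset K_X$, and let $P$ be the set of primes dividing $|A|$. Choose $a$ such that $p^a$ kills the $p$-primary part $A_p$ of $A$ for all $p\in P$. Let $E/K$ be a finite Galois extension over which the finitely many classes of $V_X(A)$ become trivial. If the primes of $S$ split completely in $E$, then $V_{S\cup X}(A)=V_X(A)$.

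Take $S$ and $M$ from Proposition \ref{prop:two}. A field $\Omega$ as in the theorem contains $L$ and $K_{S\cup X}(p)$ for all $p\in P$, so it contains $M$. Proposition \ref{prop:norm}$(ii)$ gives the exact sequence \eqref{eq:PT} for each $A_p$, with $Y=S\cup X$. Their direct sum is the required sequence.

Suppose now that $p^\infty$ divides the order of $G_X$ for all $p\in P$. There is a $t$ for which hypothesis $(i)$ of Proposition \ref{prop:key} holds for all $M\subset K_X$. If $X$ contains a finite place, take $t=0$. If not, $K_X/K$ is unramified at all finite places, so $K_X$ contains only finitely many roots of unity of $p$-power order. We can then choose $M\subset K_X$ satisfying hypothesis $(ii)$. Propositions \ref{prop:key} and \ref{prop:norm}$(ii)$ give the result with $S=\{\q\}$. \qed

\subsection{Proof of the Corollaries}

For Corollary \ref{cor1}, put $Y=S\cup X$ and $h^i_v=|H^i(G_v,A)|$. Theorem \ref{thC} gives
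$$|H^2(\GG,A)|=\frac{|V_Y(A)|}{|H^0(K,A')|}\prod_{v\in Y}h^2_v .$$
Apply Theorem \ref{th:duality}$(i)$ with the local conditions of \S\ref{sec:PT}. Since $|H^1_{nr}(G_v,A)|=h^0_v$ for finite $v$, we obtain
$$\frac{|H^0(\GG,A)|\,|H^2(\GG,A)|}{|H^1(\GG,A)|}=\prod_{v\in Y}\frac{h^0_vh^2_v}{h^1_v}\prod_{v\mid\infty,\ v\notin Y}h^0_v .$$
A finite $v\in Y$ does not divide $|A|$, so it contributes $1$ by the local Euler characteristic formula. For real $v$ one has $h^1_v=h^2_v$. This proves the formula. For $A=\F_p$ and $\GG=G_Y(p)$ it reads $1-d+r=r_1+r_2$.

\smallskip
For Corollary \ref{cor2}, let $S_0$ be a pair given by Theorem \ref{thA}. Choose tame primes $\p_1,\dots,\p_m$ outside $S_0$ whose Frobenius elements form a basis of $\Gal(K(\mu_p,\sqrt[p]{V_\emptyset})/K(\mu_p))$. For $X_i=\{\p_1,\dots,\p_i\}$ we have $\dim\CyB_{X_i}=m-i$, so the sets $S_i=S_0\cup X_i$ are as required. If $p\nmid|\Cl_K|$ and $m\ge2$, any such chain is strictly increasing and has $|S_0|\ge2$ by Theorem \ref{thB}$(ii)$. \qed

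\section{Examples}\label{sec:examples}

The first two examples show that neither Theorem \ref{thA} nor Theorem \ref{thB}$(i)$ holds with fewer primes. The third concerns a module for which $\CyB_Y(A)$ never vanishes. We use Shafarevich's formula \cite[10.7.7]{NSW}: for a set $Y$ of tame primes, the generator rank of $G_Y(p)$ is
\begin{equation}\label{eq:rank}
|Y|-\dim\OO_K^\times/\OO_K^{\times p}+\dim\CyB_Y .
\end{equation}

\begin{Example}
Let $K$ be the layer of degree $p^n$, $n\ge1$, of the cyclotomic $\Z_p$-extension of $\Q$. Its class number is prime to $p$, since $K/\Q$ is a cyclic $p$-extension ramified at a single prime \cite[Theorem 10.4]{Wa}. So $G_\emptyset(p)=1$, and $\lambda_\emptyset=\dim\CyB_\emptyset$ equals $p^n-1$ for odd $p$ and $2^n$ for $p=2$. This number is the bound of \cite{HMR}, while the least size of $S$ is exactly $2$. By \eqref{eq:rank} and Corollary \ref{cor1}, for infinitely many pairs $S$ the group $G_S(p)$ has $2$ generators and exactly $p^n+1$ relations.

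Similarly, take the cubic field of conductor $7$ and $p=2$. Three primes are used in \cite[Example 1]{HMR}, and the minimum is two.
\end{Example}

\begin{Example}
Let $K/\Q$ be totally real and cyclic with group $\Delta$ of order $n>1$, and suppose that $p\nmid n|\Cl_K|$. Let $X_0$ be a set of at least four primes $\ell\equiv1\pmod{2p}$ which are inert in $K$, and let $X$ be the set of primes of $K$ above them. Such data exist for every $p$: take $K=\Q(\sqrt2)$ for odd $p$, and the cubic field of conductor $7$ for $p=2$. For $p=3$ one can take $X_0=\{13,19,37,43\}$.

The abelianization of $G_X(p)$ is a quotient of $\prod_{\ell\in X_0}\Z_p\otimes\F_{\ell^n}^\times$. The group $\Delta$ acts trivially on this product, because $(\ell^n-1)/(\ell-1)\equiv n\not\equiv0\pmod p$. Having order prime to $p$, a lift of $\Delta$ then acts trivially on $G_X(p)$. Hence $K_X(p)=K\cdot\Q_{X_0}(p)$, and $G_X(p)\simeq\Gal(\Q_{X_0}(p)/\Q)$. The latter group has $|X_0|\ge4$ generators and at most $|X_0|$ relations, so it is infinite by the Golod--Shafarevich theorem.

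The local degrees of $K/\Q$ are prime to $p$, so $\Sha_{X,p}$ is the same over $K$ as over $\Q$. By \eqref{eq:rank}, however, $\dim\CyB_X$ exceeds its value over $\Q$ by $n-1$. Thus $\lambda_X\ge n-1>0$ although $G_X(p)$ is infinite, and the least size of $S$ is exactly $1$.
\end{Example}

\begin{Example}
Let $K=\Q(\sqrt7)$ and $A=\Z/8\Z$. In this classical case of the Grunwald--Wang theorem, $16$ is an eighth power in every completion of $K$ but not in $K$. So $\CyB_Y(A)\ne0$ for every $Y$. The class number of $K$ is $1$, so $V_\emptyset(A)=\OO_K^\times/\OO_K^{\times8}$. Theorem \ref{thC} gives infinitely many pairs $S$ of odd primes with
$$\Sha(G_S(2),\Z/8\Z)\simeq\Sha(G_S,\Z/8\Z)\simeq\Z/2\Z\times\Z/8\Z .$$
\end{Example}

\end{document}
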